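\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eqdef{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand\catc{\mathbf{C}}
\newcommand\Setcat{\mathbf{Set}}
\newcommand\Topcat{\mathbf{Top}}
\newcommand\Dcpo{\mathbf{Dcpo}}
\newcommand\KHaus{\mathbf{KHaus}}
\newcommand\Val{\mathbf{V}}
\newcommand\obs[1]{[\![#1]\!]}
\newcommand\ev[1]{\langle #1\rangle}
\newcommand\I{\mathsf{I}}
\newcommand\diff{\smallsetminus}

\title{Angelic, Demonic and Probabilistic Choice\\
Cannot Be Combined by a Weak Distributive Law}
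\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Weak distributive laws combine probabilistic choice with angelic
  non-determinism, and also with demonic non-determinism.  We show
  that they cannot combine it with both.  There is no weak
  distributive law, monotone or not, of the monotone neighborhood
  monad over the distribution monad, of the double hyperspace monad
  over the monad of probability valuations, or of the inclusion
  hyperspace monad over the Radon monad.  This follows from a
  dichotomy: in a precise sense, the idempotent operations of a
  combined monad over probabilities are all angelic or all demonic.
  On sets, changing the monad of non-determinism does not help.  If a
  weak distributive law of any monad over the distribution monad
  produces a combined monad with lattice operations over which
  probabilistic choice distributes, then that combined monad is
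  inconsistent.  The same happens if one first combines probabilities
  with one player, and then adds the other.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A distributive law $TS \to ST$ turns the composite of two monads into
a monad \citep{Beck}.  No such law exists when $S$ models
non-deterministic choice and $T$ models probabilistic choice, by an
argument due to Gordon Plotkin \citep{VW}.  The accepted remedy is to
drop one of the four axioms.  The resulting \emph{weak} distributive
laws, due to Gabriella B\"ohm and Richard Garner \citep{Bohm,Garner},
still produce a combined monad $U$, which is a retract of $ST$.
Alexandre Goy and Daniela Petri\c san obtained the monad of convex sets
of distributions that way \citep{GP}.  There are similar laws for the
Hoare, Smyth and Plotkin hyperspaces over continuous valuations
\citep{GL24,GL25}, and for the non-empty Vietoris monad over the Radon
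monad \citep{Aristote}.

Each of those laws describes one player against chance.  Two layers of
non-determinism can be combined, too \citep{Garner}, and both kinds of
laws are used in the semantics of games \citep{PC}.  Stochastic games
need all three effects: an angelic choice $\vee$, a demonic choice
$\wedge$, and probabilistic choices $\oplus_t$.  The expected
equations are those that $\max$, $\min$ and weighted averages satisfy
on real numbers: $\vee$ and $\wedge$ form a lattice, and each
$\oplus_t$ distributes over both.  Using them, one can rewrite every
expression as a lattice combination of probability distributions,
which is just what a weak distributive law should formalize.  Is there
one?

What was known is the following.  Goy showed that three weak
distributive laws can be iterated if they satisfy the Yang--Baxter
equation \citep{GoyPhD,Goy}.  Quentin Aristote showed that this method
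does not apply to the standard laws, and that \emph{monotone} weak
distributive laws of lifted powerset monads fail to exist in many
categories of algebras, convex algebras included \citep{Aristote}.
That leaves out other laws, and other monads of two-player games.  The
no-go theorems of \citet{KS}, \citet{Salamanca} and \citet{ZM} do not
settle the matter, since they are about ordinary distributive laws.
There was also evidence for a positive answer.  Jean Goubault-Larrecq
showed that the space of all previsions on a space $X$, the natural
model of the three effects, is a retract of a hyperspace over the
space of sublinear previsions on $X$ \citep{GL26}.

We show that the answer is negative.  Since it is probabilistic choice
that distributes over the other two, it belongs to the inner monad
$T$.  This leaves two ways of grouping the three effects, and we rule
out both.

In Sections~\ref{sec:double} and~\ref{sec:set}, $T$ is a monad of
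probabilities and $S$ is responsible for the two players.
Section~\ref{sec:double} deals with the usual monads of games, on
sets, dcpos, topological spaces and compact Hausdorff spaces, and
assumes nothing about the law (Theorem~\ref{thm:main}).
Section~\ref{sec:set} assumes nothing about the monad $S$ on $\Setcat$,
and only requires the equations above of the combined monad
(Theorem~\ref{thm:set}).  In Section~\ref{sec:prev}, $T$ already
contains one of the players, and $S$ is meant to add the other
(Theorem~\ref{thm:prev}).  All three rely on a substitution formula,
which we establish in Section~\ref{sec:subst}.

The main obstruction is as follows.  A fair coin toss between two
games $u$ and $v$ can be evaluated by unfolding $u$ first or by
unfolding $v$ first.  The substitution formula forces the two results
to agree, even on winning conditions that are not convex.  This is a
minimax theorem without any convexity assumption, and that is too much
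to ask of two opposing players.

\section{Substitution in combined monads}
\label{sec:subst}

Throughout, $\catc$ is a full subcategory of $\Topcat$ that contains
the finite discrete spaces and in which idempotents split.  This
covers $\Topcat$ itself, stably compact spaces, $\KHaus$, $\Dcpo$
(with Scott topologies) and $\Setcat$ (with discrete topologies).  We
equate finite sets with finite discrete spaces, and we call their
elements \emph{variables}.

For a monad $S$, a point $\alpha \in SX$ and a morphism
$f \colon X \to SY$, we let $\alpha[f] \eqdef \mu^S_Y (Sf (\alpha))$.
We leave units implicit, and in a notation such as
$\alpha [b \mapsto \beta]$, the variables that are not mentioned are
mapped to themselves.

\subsection{The substitution formula}

A \emph{weak distributive law} of $S$ over $T$ is a natural
transformation $\lambda \colon TS \to ST$ such that:
\[
  \lambda \circ T\eta^S = \eta^S T, \quad
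  \lambda \circ T\mu^S = \mu^S T \circ S\lambda \circ \lambda S, \quad
  \lambda \circ \mu^T S = S\mu^T \circ \lambda T \circ T\lambda.
\]
Every distributive law is one.  The transformation
$e \eqdef S\mu^T \circ \lambda T \circ \eta^T ST$ is idempotent, and
the \emph{combined monad} $U$ is obtained by splitting it.  Hence we
have natural transformations $r \colon ST \to U$ and
$s \colon U \to ST$ such that $r \circ s$ is the identity and
$s \circ r = e$.  We use the following properties, which come from the
fact that $r, s$ form a distributing retraction.

\begin{proposition}[{\citealp[Section~2]{GL25}}]
  \label{prop:retr}
  Let $i \eqdef r \circ S\eta^T$, $j \eqdef r \circ \eta^S T$,
  $g \eqdef s \circ \mu^U \circ jU$ and
  $g^\dagger \eqdef \mu^S T \circ Sg$.  Then $i \colon S \to U$ and
  $j \colon T \to U$ are monad morphisms, and:
  \[
    s \circ j = \eta^S T, \qquad
    \mu^U \circ ij = r, \qquad
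    r \circ \mu^S T = \mu^U \circ ir, \qquad
    e \circ g^\dagger = g^\dagger \circ eU.
  \]
\end{proposition}

For $\nu \in TX$, we also write $\nu$ for $j (\nu) \in UX$.  This is
compatible with substitution, since $j$ is a monad morphism.

\begin{lemma}
  \label{lemma:subst}
  For all $\nu \in TX$, $u \in UX$ and $f \colon X \to UY$,
  \[
    s (\nu) = \eta^S_{TX} (\nu), \qquad
    s (u[f]) = s (u) [\nu \in TX \mapsto s (\nu[f])].
  \]
\end{lemma}
\begin{proof}
  The first equation is $s \circ j = \eta^S T$.  For the second one,
  we compute:
  \begin{align*}
    r \circ g^\dagger
    & = \mu^U \circ iU \circ S (r \circ g)
    && \text{since } r \circ \mu^S T = \mu^U \circ ir \\
    & = \mu^U \circ iU \circ S\mu^U \circ SjU
    && \text{since $r \circ s$ is the identity} \\
    & = \mu^U \circ U\mu^U \circ ijU
    && \text{by naturality of $i$} \\
    & = \mu^U \circ \mu^U U \circ ijU = \mu^U \circ rU
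    && \text{since } \mu^U \circ ij = r.
  \end{align*}
  Therefore
  $g^\dagger \circ sU = g^\dagger \circ eU \circ sU = s \circ r \circ
  g^\dagger \circ sU = s \circ \mu^U$.  We apply this to $Uf (u)$.  By
  naturality of $s$, we obtain
  $s (u[f]) = g^\dagger (STf (s (u))) = s (u) [g \circ Tf]$.  Finally,
  $g (Tf (\nu)) = s (\nu[f])$ by naturality of $j$.
\end{proof}

\subsection{Probability monads and lattice operations}

Every element of $U\{a,b\}$, written $a * b$, defines a \emph{binary
  operation} on each $UY$ by
$x * y \eqdef (a * b) [a \mapsto x, b \mapsto y]$.  Substitutions
preserve such operations.  An equation holds in every $UY$ as soon as
it holds of distinct variables, so monad morphisms preserve equations.
\emph{Lattice operations} on a monad are two binary operations $\vee$
and $\wedge$ that satisfy the equations of lattices.

\begin{definition}
  \label{defn:prob}
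  A \emph{probability monad} is a monad $T$ on $\catc$ such that, for
  every finite set $X$, $TX$ is the simplex of probability
  distributions on $X$, with the usual unit and the usual
  substitutions between those simplices.  We require that the
  simplices all have their Euclidean topology, or that they are all
  discrete.
\end{definition}

The monad $D$ of finitely supported distributions on $\Setcat$ is one.
So are the monad $\Val_1$ of probability valuations, on $\Topcat$, on
stably compact spaces or on $\Dcpo$, and the Radon monad on $\KHaus$.

We write $a \oplus_t b$ for $(1-t)\delta_a + t\delta_b$, and $\oplus$
for $\oplus_{1/2}$.  We equate $T\{a,b\}$ with $[0,1]$ through
$t \mapsto a \oplus_t b$.  Since $j$ is a monad morphism, the
operations $\oplus_t$ satisfy all the equations of convex combinations
on each $UY$.

\section{Double hyperspaces and probability valuations}
\label{sec:double}

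A monad of games comes with a notion of a player being able to force
the outcome into a given set.  We only need the following properties
of that notion.

\begin{definition}
  \label{defn:obs}
  An \emph{observation} on a monad $S$ maps each open subset $V$ of
  each object $Y$ to an open subset $\obs V$ of $SY$, monotonically,
  in such a way that $\eta^S_Y (y) \in \obs V$ if and only if
  $y \in V$, and that, for all $f \colon X \to SY$ and
  $\alpha \in SX$,
  \[
    \alpha[f] \in \obs V \quad\text{if and only if}\quad
    \alpha \in \obs{f^{-1} (\obs V)}.
  \]
\end{definition}

The Hoare and Smyth hyperspace monads have the observations
$\Diamond V$ and $\Box V$.  The monads below have both an observation
and lattice operations.

\begin{example}
  \label{ex:games}
  \leavevmode
  \begin{enumerate}
  \item The \emph{monotone neighborhood monad} on $\Setcat$.  The
    elements of $SX$ are the upwards closed families $\alpha$ of
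    subsets of $X$, and $\obs V \eqdef \{\alpha \mid V \in \alpha\}$.
    The unit and substitution are defined by the two equivalences of
    Definition~\ref{defn:obs}.  The lattice operations are union and
    intersection.  One may remove the empty and the full family.  The
    free lattice monad and the free distributive lattice monad inherit
    an observation through their monad morphisms to $S$.
  \item The \emph{double hyperspace monad} on $\Topcat$.  This is
    defined in the same way, from Scott-open families of open subsets
    of $X$, with the topology generated by the sets $\obs V$.  On
    consonant spaces, $SX$ is the composite of the Hoare and Smyth
    hyperspaces (empty sets included), in either order \citep{dBK}.
    On $\Dcpo$, we use the Scott topology of inclusion instead.
  \item The \emph{inclusion hyperspace monad} on $\KHaus$ \citep{TZ},
    where $\obs V$ is the set of inclusion hyperspaces that have a
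    member included in $V$.
  \item The monad of all \emph{previsions} on $\Topcat$, or of the
    normalized ones.  A prevision on $X$ is a Scott-continuous,
    positively homogeneous functional $F$ on lower semicontinuous maps
    $h \colon X \to [0,\infty]$, and
    $F[f] (h) = F (x \mapsto f(x)(h))$.  The lattice operations are
    pointwise, and $\obs V \eqdef \{F \mid F (\chi_V) > 0\}$.  This is
    an observation because $F (h) > 0$ if and only if
    $F (\chi_W) > 0$, where $W \eqdef \{x \mid h (x) > 0\}$: indeed,
    $h \leq \sup_n n\chi_W$ and $\chi_W \leq \sup_n nh$.
  \end{enumerate}
\end{example}

Until Section~\ref{sec:variants}, we fix a monad $S$ with an
observation, a probability monad $T$, and a weak distributive law of
$S$ over $T$.  For $u \in UX$ and $V$ open in $TX$, we write
$u \models V$ for $s (u) \in \obs V$.  By Lemma~\ref{lemma:subst} and
Definition~\ref{defn:obs}, this obeys the following rules:
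\begin{align}
  \label{eq:mono}
  & \text{if } u \models V \text{ and } V \subseteq V'
    \text{ then } u \models V', \\
  \label{eq:point}
  & \nu \models V \iff \nu \in V, \\
  \label{eq:sub}
  & u[f] \models V \iff u \models \{\nu \mid \nu[f] \models V\},
\end{align}
and the last set is open.  When $f$ takes its values in $TY$, that set
is simply $\{\nu \mid \nu[f] \in V\}$.

\subsection{The relation $\Vdash$}

A \emph{term over} a finite set $X$ is an idempotent element of $UX$,
namely one that becomes $a$ when we substitute the same variable $a$
for all its variables.  All distributions are terms, and substituting
terms into a term yields a term.

We have not assumed that $\oplus$ distributes over anything, so we
cannot compute $s (u \oplus v)$ from $s (u)$ and $s (v)$.  We get
around that by testing $u \oplus c$ instead of $u$, where $c$ is a
fresh variable, and by accepting every distribution that gives $c$ the
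wrong weight.

\begin{definition}
  For every open subset $A$ of $TX$, let
  \[
    A^+ \eqdef T (X \cup \{c\}) \diff
    \{\nu \oplus c \mid \nu \in TX \diff A\}.
  \]
  For every term $u$ over $X$, we write $u \Vdash A$ for
  $u \oplus c \models A^+$.
\end{definition}

The set $A^+$ is open, because $\nu \mapsto \nu \oplus c$ is a closed
embedding.  The image of that embedding is
$\{\xi \mid \xi (X) = 1/2\}$.

\begin{lemma}
  \label{lemma:mass}
  Let $X$ and $Y$ be disjoint finite sets.  Let $w \in U (X \cup Y)$
  be a convex combination of terms over $X$ and of terms over $Y$,
  where the former have total weight $q \neq 1/2$.  Then $w \models V$
  for every open set $V$ that contains
  $\{\xi \mid \xi (X) \neq 1/2\}$.
\end{lemma}
\begin{proof}
  Let $\kappa$ map the variables of $X$ to $b$ and those of $Y$ to
  $a$.  Since terms are idempotent, $w[\kappa] = a \oplus_q b$.  By
  (\ref{eq:point}), $w[\kappa] \models [0,1] \diff \{1/2\}$.  By
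  (\ref{eq:sub}), $w \models \{\xi \mid \xi (X) \neq 1/2\}$, and we
  conclude by (\ref{eq:mono}).
\end{proof}

\begin{lemma}
  \label{lemma:rules}
  Rules (\ref{eq:mono}), (\ref{eq:point}) and (\ref{eq:sub}) hold with
  $\Vdash$ in place of $\models$, provided that $u$ and the values of
  $f$ are terms.  Additionally, $u \Vdash TX$ and
  $u \nVdash \emptyset$ for every term $u$ over $X$.
\end{lemma}
\begin{proof}
  The first two rules hold because $A^+$ is monotonic in $A$, and
  because $\nu \oplus c \in A^+$ if and only if $\nu \in A$.

  Let $f$ map $X$ to terms over $Y$, and let $A$ be open in $TY$.  We
  extend $f$ by $c \mapsto c$, so that
  $u[f] \oplus c = (u \oplus c)[f]$.  By (\ref{eq:sub}),
  $u[f] \Vdash A$ if and only if $u \oplus c \models H$, where
  $H \eqdef \{\xi \mid \xi[f] \models A^+\}$.  Every $\xi$ such that
  $\xi (X) \neq 1/2$ is in $H$, by Lemma~\ref{lemma:mass}.  Any other
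  $\xi$ is of the form $\nu \oplus c$, and is in $H$ if and only if
  $\nu[f] \Vdash A$.  Hence the set
  $B \eqdef \{\nu \mid \nu[f] \Vdash A\}$ is open and $H = B^+$, which
  is the third rule.

  The final claim follows by applying the second and third rules to
  the substitution that maps every variable to $a$.
\end{proof}

\begin{proposition}
  \label{prop:fubini}
  Let $u$ be a term over $X$, $v$ be a term over $Y$, and $W$ be open
  in $TX \times TY$.  Let
  $W_\nu \eqdef \{\nu' \mid (\nu,\nu') \in W\}$ and
  $W^{\nu'} \eqdef \{\nu \mid (\nu,\nu') \in W\}$.  Then the two sets
  below are open, and:
  \[
    u \Vdash \{\nu \mid v \Vdash W_\nu\} \iff
    v \Vdash \{\nu' \mid u \Vdash W^{\nu'}\}.
  \]
\end{proposition}
\begin{proof}
  By renaming variables, we may take $X$ and $Y$ disjoint.  Let $W^*$
  be the complement in $T (X \cup Y)$ of the closed set
  $\{\nu \oplus \nu' \mid (\nu,\nu') \notin W\}$.  We show that the
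  left-hand side is equivalent to $u \oplus v \models W^*$.  Since
  $\oplus$ is commutative, so will be the right-hand side.

  We have $u \oplus v = (u \oplus c)[c \mapsto v]$.  By
  (\ref{eq:sub}), $u \oplus v \models W^*$ if and only if
  $u \oplus c \models H$, where
  $H \eqdef \{\xi \mid \xi[c \mapsto v] \models W^*\}$.  By
  Lemma~\ref{lemma:mass}, $H$ contains every $\xi$ such that
  $\xi (X) \neq 1/2$.  For $\xi = \nu \oplus c$, we have
  $\xi[c \mapsto v] = \nu \oplus v = (v \oplus c)[c \mapsto \nu]$.
  Using (\ref{eq:sub}) again, $\xi \in H$ if and only if:
  \[
    v \oplus c \models
    \{\zeta \in T (Y \cup \{c\}) \mid \zeta[c \mapsto \nu] \in W^*\}.
  \]
  The latter set contains every $\zeta$ such that
  $\zeta (Y) \neq 1/2$, and it contains $\nu' \oplus c$ if and only if
  $(\nu,\nu') \in W$.  Hence it is $(W_\nu)^+$.  It follows that
  $B \eqdef \{\nu \mid v \Vdash W_\nu\}$ is open and that $H = B^+$.
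\end{proof}

\subsection{Every weak distributive law is angelic or demonic}

A term $u$ is \emph{angelic} if $u \Vdash A \cup B$ always implies
$u \Vdash A$ or $u \Vdash B$.  It is \emph{demonic} if $u \Vdash A$
and $u \Vdash B$ always imply $u \Vdash A \cap B$.

\begin{proposition}
  \label{prop:dichotomy}
  All terms are angelic, or all terms are demonic.
\end{proposition}
\begin{proof}
  Let us assume that some term $v$ is not angelic, so that
  $v \Vdash A \cup B$, $v \nVdash A$ and $v \nVdash B$ for some open
  sets $A$ and $B$.  Let $u$ be any term such that $u \Vdash C$ and
  $u \Vdash E$.  We apply Proposition~\ref{prop:fubini} to
  $W \eqdef (C \times A) \cup (E \times B)$.

  For every $\nu' \in A \cup B$, $W^{\nu'}$ contains $C$ or $E$, so
  $u \Vdash W^{\nu'}$.  Since $v \Vdash A \cup B$, the right-hand side
  of the equivalence holds.  Therefore
  $u \Vdash \{\nu \mid v \Vdash W_\nu\}$.  If $\nu \notin C \cap E$,
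  then $W_\nu$ is included in $A$ or in $B$, so $v \nVdash W_\nu$.
  Hence $u \Vdash C \cap E$, by monotonicity.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $S$ be a monad on $\catc$ with an observation and lattice
  operations, and let $T$ be a probability monad.  There is no weak
  distributive law of $S$ over $T$.

  In particular, there is none of the monotone neighborhood monad, the
  free lattice monad or the free distributive lattice monad over $D$;
  none of the double hyperspace monad or the monad of previsions over
  $\Val_1$; and none of the inclusion hyperspace monad over the Radon
  monad.
\end{theorem}
\begin{proof}
  Let us assume that there is one.  The monad morphism $i$ carries the
  lattice operations of $S$ over to $U$.  We use
  Lemma~\ref{lemma:rules} freely, and we write $[b \in O]$ for the set
  of distributions $\nu$ such that $\nu (b) \in O$, and similarly for
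  other conditions.  Below, $O$ ranges over the Euclidean open subsets
  of $[0,1]$.

  Let $*$ be $\vee$ or $\wedge$, let $0 < t \leq 1$, and let us
  consider the term $w \eqdef d \oplus_t (a * b)$ over $\{a,b,d\}$.
  We apply three substitutions to it.
  \begin{enumerate}
  \item Since $w[b \mapsto a] = d \oplus_t a$, we have
    $w \Vdash [a+b \in O]$ if and only if $t \in O$.
  \item Since $w$ is invariant under the exchange of $a$ and $b$, we
    have $w \Vdash [a \in O]$ if and only if $w \Vdash [b \in O]$.
  \item Since $w[d \mapsto a] = a \oplus_t (a * b)$, we have
    $a \oplus_t (a * b) \Vdash [b \in O]$ if and only if
    $w \Vdash [b \in O]$.
  \end{enumerate}
  We also have $a = a \vee (a \wedge b) = (a \vee b)[b \mapsto a \wedge b]$.
  Therefore:
  \begin{equation}
    \label{eq:absorb}
    0 \in O \iff a \vee b \Vdash [b \in O'],
    \quad\text{where }
    O' \eqdef \{t \mid a \oplus_t (a \wedge b) \Vdash [b \in O]\}.
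  \end{equation}
  We now examine the two cases of Proposition~\ref{prop:dichotomy}.

  Let all terms be angelic.  By item~1,
  $w \Vdash [a+b > 0] = [a > 0] \cup [b > 0]$.  By items~2 and~3,
  $a \oplus_t (a * b) \Vdash [b > 0]$, for every $t > 0$.  We take
  $O \eqdef {]0,1]}$.  The case $* = \wedge$ shows that $O'$ contains
  $]0,1]$.  The case $* = \vee$, $t = 1$ shows that
  $a \vee b \Vdash [b > 0]$.  Hence the right-hand side of
  (\ref{eq:absorb}) is true, while $0 \notin O$.

  Let all terms be demonic.  By item~1, $w \nVdash [a+b < t]$, and
  that set contains $[a < t/2] \cap [b < t/2]$.  By items~2 and~3,
  $a \oplus_t (a * b) \nVdash [b < t/2]$, for every $t > 0$.  We take
  $O \eqdef {[0,1/4[}$.  The case $* = \wedge$ shows that $O'$ is
  included in $[0,1/2[$.  The case $* = \vee$, $t = 1$ shows that
  $a \vee b \nVdash [b < 1/2]$.  Hence the right-hand side of
  (\ref{eq:absorb}) is false, while $0 \in O$.
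\end{proof}

\begin{remark}
  Of the lattice equations, we have only used idempotence,
  commutativity and $a \vee (a \wedge b) = a$.  The latter cannot be
  omitted.  The non-empty powerset monad weakly distributes over $D$,
  and we may take both $\vee$ and $\wedge$ to be union there.
\end{remark}

One may hope to escape by giving up absorption, as happens in Garner's
combination of the powerset monad with itself.  That fails, too, as
soon as $\oplus$ distributes over the two choices and those have their
intended meaning.  In $a \vee b$, the angel should be able to make
either outcome likely.  In $a \wedge b$, she should be unable to
secure a positive probability for either.

\begin{corollary}
  \label{corl:noabsorb}
  Let $S$ be a monad with an observation, and $U$ be the combined
  monad of a weak distributive law of $S$ over a probability monad.
  There are no idempotent binary operations $\vee$, $\wedge$ on $U$
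  over which $\oplus$ distributes and such that:
  \[
    a \vee b \models [a > 1/2], \quad a \vee b \models [b > 1/2], \quad
    a \wedge b \not\models [a > 0], \quad a \wedge b \not\models [b > 0].
  \]
\end{corollary}
\begin{proof}
  Let $u$ be $a \vee b$ or $a \wedge b$.  By distributivity,
  $u \oplus c = u [a \mapsto a \oplus c, b \mapsto b \oplus c]$, so
  $u \Vdash A$ is equivalent to $u \models A$, by (\ref{eq:sub}).  Now
  $[a > 1/2] \cap [b > 1/2]$ is empty, so $a \vee b$ is not demonic;
  and $[a > 0] \cup [b > 0]$ is the whole of $T\{a,b\}$, so
  $a \wedge b$ is not angelic.  This contradicts
  Proposition~\ref{prop:dichotomy}.
\end{proof}

\subsection{Subprobabilities, powersets and semimodules}
\label{sec:variants}

On $\Setcat$, the argument applies to many other monads $T$.  The
monads of semimodules over a semiring include those of finite subsets,
of finite multisets, of Abelian groups and of vector spaces.

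\begin{proposition}
  \label{prop:variants}
  On $\Setcat$, Theorem~\ref{thm:main} also holds when $T$ is the
  monad of finitely supported subprobability distributions, the monad
  of semimodules over any semiring in which $0 \neq 1$, or the
  powerset monad.
\end{proposition}
\begin{proof}
  We only use the sets $TX$ with $X$ finite, so the last case is that
  of the Boolean semiring.  Let $k \eqdef 1/2$ in the first case,
  $k \eqdef 1$ in the second one, and $x \oplus y \eqdef kx + ky$.
  Let $T_1X \subseteq TX$ be the set of elements of total weight $1$.
  Those are terms.  We define $A^+$ and $\Vdash$ as before, for
  subsets $A$ of $T_1X$ and with $\nu$ ranging over $T_1X$.

  The elements $\nu \oplus \nu'$ with $\nu \in T_1X$ and
  $\nu' \in T_1Y$ are exactly those $\xi \in T (X \cup Y)$ such that
  $(\xi (X), \xi (Y)) = (k,k)$, and $\xi$ determines $\nu$ and $\nu'$.
  We replace each condition that a weight differs from $1/2$ by the
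  condition that the pair of weights differs from $(k,k)$.  The proofs
  of Lemmas~\ref{lemma:mass} and~\ref{lemma:rules} and of
  Propositions~\ref{prop:fubini} and~\ref{prop:dichotomy} are then
  unchanged, with $T$-combinations in place of convex combinations.

  If all terms are demonic, we replace $u \Vdash A$ by the relation
  $u \nVdash T_1X \diff A$.  This obeys the same three rules and makes
  all terms angelic, so only the angelic case remains.  For
  $pa + qb \in T_1\{a,b\}$ with $q \neq 0$, let
  $w \eqdef pd + q (a * b)$.  Then $w \Vdash [a+b = q]$, a set that is
  included in $[a \neq 0] \cup [b \neq 0]$.  As in the proof of
  Theorem~\ref{thm:main}, $pa + q (a * b) \Vdash [b \neq 0]$.  Using
  this with $* = \wedge$, and with $* = \vee$, $p=0$, $q=1$, we obtain
  $a \vee (a \wedge b) \Vdash [b \neq 0]$.  That is false of $a$.
\end{proof}

\begin{remark}
  We make no claim about subprobability or unbounded valuations on
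  $\Topcat$ or on $\Dcpo$.  The sets $A^+$ need not be open there.
\end{remark}

\section{Arbitrary monads on $\Setcat$}
\label{sec:set}

Theorem~\ref{thm:main} leaves two possibilities open.  The monad $S$
might have no observation, and the lattice operations might only
appear in $U$.  On $\Setcat$, we exclude both at once.

In this section, $S$ is any monad on $\Setcat$, not necessarily
finitary or accessible, with a weak distributive law over $D$.  We
assume that the combined monad $U$ has lattice operations such that,
for every $t \in [0,1]$ and every $* \in \{\vee,\wedge\}$,
\begin{equation}
  \label{eq:distr}
  x \oplus_t (y * z) = (x \oplus_t y) * (x \oplus_t z).
\end{equation}
The same then holds in the first argument of $\oplus_t$, and
$\oplus_t$ is monotonic.

\subsection{Two commuting operations}

Let $\beta \colon SB \to B$ be any $S$-algebra.  For $u \in UX$ and
any map $H \colon DX \to B$, let $\ev u H \eqdef \beta (SH (s (u)))$.
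By Lemma~\ref{lemma:subst} and the algebra laws,
\begin{equation}
  \label{eq:ev}
  \ev \nu H = H (\nu), \qquad
  \ev {u[f]} H = \ev u (\nu \mapsto \ev {\nu[f]} H).
\end{equation}
For $h \colon [0,1] \to B$, we write $\I^*_t h (t)$, or $\I^* h$, for
$\ev {a * b} h$.  These are just operations of infinite arity on $B$;
there is no ordering on $B$ for which they would be suprema or infima.
By (\ref{eq:ev}), for all $x, y \in UY$,
\begin{equation}
  \label{eq:I}
  \ev {x * y} H = \I^*_t \ev {x \oplus_t y} H.
\end{equation}
Taking $x = y = a$ shows that $\I^*$ maps every constant function to
its value.

\begin{lemma}
  \label{lemma:commute}
  For all $*, \bullet \in \{\vee,\wedge\}$ and every map
  $h \colon [0,1]^2 \to B$, we have
  $\I^*_q \I^\bullet_t h (q,t) = \I^\bullet_t \I^*_q h (q,t)$.
\end{lemma}
\begin{proof}
  The map $(q,t) \mapsto (a \oplus_q b) \oplus (c \oplus_t d)$ is
  injective, so there is a map $H \colon D\{a,b,c,d\} \to B$ whose
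  value at that point is $h (q,t)$.  Let $v \eqdef c \bullet d$.
  Using (\ref{eq:distr}) and (\ref{eq:I}) twice,
  \[
    \ev {(a * b) \oplus v} H
    = \ev {(a \oplus v) * (b \oplus v)} H
    = \I^*_q \ev {(a \oplus_q b) \oplus v} H
    = \I^*_q \I^\bullet_t h (q,t).
  \]
  Distributing over $\bullet$ first, we obtain the other order.
\end{proof}

\subsection{A rectangular band}

For $x, y \in B$, let $h$ be equal to $x$ at $0$ and to $y$ on
$]0,1]$.  We define $x \sqcup y \eqdef \I^\vee h$ and
$x \sqcap y \eqdef \I^\wedge h$.  Both operations are idempotent.  The
first half of the proof below shows that they form a skew lattice in
the sense of \citet{Leech}.  The second half is an Eckmann--Hilton
argument, showing that this skew lattice is a rectangular band.

\begin{lemma}
  \label{lemma:band}
  The operation $\sqcup$ is associative,
  $x \sqcup y \sqcup z = x \sqcup z$, and $x \sqcap y = y \sqcup x$.
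\end{lemma}
\begin{proof}
  Let $H \colon D\{a,b,c\} \to B$ map $\delta_a$ to $x$, the other
  points of the edge from $\delta_a$ to $\delta_b$ to $y$, and all
  remaining points to $z$.  On $B$, let us read $\vee$ as $\sqcup$ and
  $\wedge$ as $\sqcap$.  By (\ref{eq:distr}) and (\ref{eq:I}),
  \begin{align*}
    \ev {(a * b) \bullet c} H
    & = \I^\bullet_t \I^*_q H ((a \oplus_q b) \oplus_t c)
      = (x * y) \bullet z, \\
    \ev {a * (b \bullet c)} H
    & = \I^*_q \I^\bullet_t H (a \oplus_q (b \oplus_t c))
      = x * (y \bullet z).
  \end{align*}
  With $* = \bullet = \vee$, this shows that $\sqcup$ is associative.

  Let now $* \neq \bullet$.  When $y = z$, $H$ factors through the
  substitution $c \mapsto b$, which maps $(a * b) \bullet c$ to $b$.
  When $x = y$, $H$ factors through $b \mapsto a$, which maps
  $a * (b \bullet c)$ to $a$.  By (\ref{eq:ev}), we obtain:
  \begin{equation}
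    \label{eq:skew}
    (x \sqcup y) \sqcap y = y = (x \sqcap y) \sqcup y, \qquad
    x \sqcup (x \sqcap z) = x = x \sqcap (x \sqcup z).
  \end{equation}

  Let $w \eqdef x \sqcup y \sqcup x$.  Then
  $x \sqcup w = w = w \sqcup x$, so $x \sqcap w = x = w \sqcap x$ by
  (\ref{eq:skew}).  By Lemma~\ref{lemma:commute},
  \[
    x = (x \sqcap w) \sqcup (w \sqcap x)
    = (x \sqcup w) \sqcap (w \sqcup x) = w.
  \]
  Hence $x \sqcup y \sqcup x = x$ for all $x$ and $y$.  It follows
  that:
  \[
    x \sqcup y \sqcup z
    = x \sqcup y \sqcup (z \sqcup x \sqcup z)
    = (x \sqcup (y \sqcup z) \sqcup x) \sqcup z
    = x \sqcup z.
  \]
  Finally, let $w' \eqdef x \sqcap y$.  By (\ref{eq:skew}),
  $y \sqcup x = (w' \sqcup y) \sqcup (x \sqcup w') = w'$.
\end{proof}

\subsection{An Eilenberg swindle}

Let us fix $o \in B$, and let
$B_o \eqdef \{x \sqcup o \mid x \in B\}$.  This contains $o$.  By
Lemma~\ref{lemma:band}, for all $x, y \in B_o$ we have
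$x \sqcup y = x$, hence $x \sqcap y = y$.  The set $B_o$ is closed
under $\I^\vee$, since
$\I^\vee_t (h (t) \sqcup o) = (\I^\vee h) \sqcup o$ by
Lemma~\ref{lemma:commute}.

On $B_o$, $\I^\vee$ behaves like integration with respect to the Euler
characteristic: the whole interval has weight one, and so does each of
its points.

\begin{lemma}
  \label{lemma:spike}
  Let $x, y \in B_o$ and $p \in [0,1]$.  If $h$ is equal to $y$ at $p$
  and to $x$ everywhere else, then $\I^\vee h = y$.
\end{lemma}
\begin{proof}
  Let $\nu \eqdef a \oplus_p b$.  Since $\oplus_p$ is monotonic and
  idempotent, $\nu \leq a \vee b$, so $\nu = \nu \wedge (a \vee b)$.
  By (\ref{eq:ev}), (\ref{eq:I}) and (\ref{eq:distr}),
  \[
    y = \ev {\nu \wedge (a \vee b)} h
    = \I^\wedge_t \I^\vee_q\, h ((1-t)p + tq).
  \]
  When $t = 0$, the inner expression is $y$.  When $t > 0$, we have
  $(1-t)p + tq = p$ if and only if $q = p$, so the inner expression is
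  $\I^\vee h$.  Hence $y = y \sqcap \I^\vee h$, and that is
  $\I^\vee h$ because both are in $B_o$.
\end{proof}

\begin{proposition}
  \label{prop:swindle}
  $B_o = \{o\}$.
\end{proposition}
\begin{proof}
  For $x, y, z \in B_o$, let $m (x,y,z)$ be the value of $\I^\vee$ on
  the function that is equal to $x$ at $0$, to $z$ at $1$ and to $y$
  in between.  By Lemma~\ref{lemma:spike}, $m (x,y,y) = x$ and
  $m (x,x,z) = z$.  We derive an addition from this Mal'tsev
  operation in the usual way: $x + z \eqdef m (x,o,z)$ and
  $\bar x \eqdef m (o,x,o)$.  Then $x + o = x = o + x$.
  Lemma~\ref{lemma:commute} yields
  $\I^\vee (h + h') = \I^\vee h + \I^\vee h'$, as well as the second
  equality in:
  \begin{align*}
    x + \bar x
    & = m (m (x,o,o), m (o,o,o), m (o,x,o)) \\
    & = m (m (x,o,o), m (o,o,x), m (o,o,o)) = m (x,x,o) = o.
  \end{align*}
  Let $x \in B_o$.  A function that is equal to $x$ at one point, to
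  $\bar x$ at another point and to $o$ elsewhere is the sum of two
  functions to which Lemma~\ref{lemma:spike} applies.  Hence $\I^\vee$
  maps it to $x + \bar x = o$.

  We pick distinct points $p_0, p_1, \ldots$ in $[0,1]$.  Let
  $h (p_n,p_n) \eqdef x$ and $h (p_n,p_{n+1}) \eqdef \bar x$ for every
  $n$, and let $h$ be equal to $o$ on the rest of $[0,1]^2$.  For each
  $q$, the function $h (q,\_)$ is of the form just described or is
  constantly $o$.  Therefore $\I^\vee_q \I^\vee_t h (q,t) = o$.

  The same holds of $h (\_,t)$ for each $t \neq p_0$.  But
  $h (\_,p_0)$ is equal to $x$ at $p_0$ and to $o$ elsewhere.  By
  Lemma~\ref{lemma:spike}, used twice,
  $\I^\vee_t \I^\vee_q h (q,t) = x$.  By Lemma~\ref{lemma:commute},
  $x = o$.
\end{proof}

A monad $U$ on $\Setcat$ is \emph{inconsistent} if every set $UX$ has
at most one element.

\begin{theorem}
  \label{thm:set}
  Let $S$ be any monad on $\Setcat$, and $U$ be the combined monad of
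  a weak distributive law of $S$ over $D$.  If $U$ has lattice
  operations that satisfy (\ref{eq:distr}), then $S$ and $U$ are
  inconsistent.
\end{theorem}
\begin{proof}
  Let $B$ be an $S$-algebra.  Since $o$ is arbitrary in
  Proposition~\ref{prop:swindle}, $x \sqcup y = y$ for all
  $x, y \in B$.  Our assumptions are symmetric in $\vee$ and $\wedge$,
  so $x \sqcap y = y$ as well.  By Lemma~\ref{lemma:band},
  $y = x \sqcap y = y \sqcup x = x$.  Hence every $S$-algebra has at
  most one element.  In particular so do $SX$ and $STX$, and therefore
  also the retract $UX$ of $STX$.
\end{proof}

The equations themselves are consistent, as the real numbers show.
Hence no consistent monad that models them, together with its own
probabilistic choices, is a combined monad over $D$.

\section{Hyperspaces over superlinear and sublinear previsions}
\label{sec:prev}

It remains to try the other grouping.  We let $T$ be the monad of
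non-empty finitely generated convex sets of distributions on
$\Setcat$, or the monad of normalized superlinear previsions, or of
normalized sublinear previsions, on a category $\catc$ to which it
restricts.

In each case, the points of $T\{a,b\}$ are the non-empty closed
subintervals of $[0,1]$.  The topology is the upper Vietoris topology
for superlinear previsions and the lower Vietoris topology for
sublinear previsions \citep{GL17}.  The operation $\oplus_t$ is given
by the interval $\{t\}$, and acts as a weighted Minkowski sum.  The
interval $[0,1]$ gives the choice operation of $T$, which computes
convex hulls of unions, and over which $\oplus_t$ distributes.  Since
the lattice equations are self-dual, we may write that operation as
$\wedge$ in all three cases.

Rules (\ref{eq:mono})--(\ref{eq:sub}) and equations (\ref{eq:ev}) only
depend on Lemma~\ref{lemma:subst}, so they hold for such monads $T$.

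\begin{theorem}
  \label{thm:prev}
  Let $T$ be one of those three monads.  In the first case, let $S$ be
  any monad on $\Setcat$ that is not inconsistent.  In the other two,
  let $S$ be any monad with an observation.  There is no weak
  distributive law of $S$ over $T$ whose combined monad has an
  operation $\vee$ that forms a lattice with $\wedge$ and over which
  $\oplus$ distributes.
\end{theorem}
\begin{proof}
  Let us assume that there is one.  We first recover a familiar
  identity of Riesz spaces.  Since $\oplus$ is commutative and
  monotonic,
  \begin{align*}
    (a \vee b) \oplus (a \wedge b)
    & = (a \oplus (a \wedge b)) \vee (b \oplus (a \wedge b))
      \leq a \oplus b, \\
    (a \vee b) \oplus (a \wedge b)
    & = ((a \vee b) \oplus a) \wedge ((a \vee b) \oplus b)
      \geq a \oplus b.
  \end{align*}
  Let $f (x) \eqdef x \oplus (a \wedge b)$ for $x \in \{a,b\}$.  We
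  have just shown that $(a \vee b)[f] = a \oplus b$, and that is the
  interval $\{1/2\}$.  However, $f$ takes its values in $T\{a,b\}$,
  and for every interval $J = [p,q]$,
  \[
    J[f] = [p/2, (q+1)/2]
  \]
  has length at least $1/2$.

  In the first case, let $x$ and $y$ be distinct elements of an
  $S$-algebra.  Let $H$ map $\{1/2\}$ to $y$ and all other intervals
  to $x$.  By (\ref{eq:ev}),
  $y = \ev {(a \vee b)[f]} H = \ev {a \vee b} (J \mapsto x)$.  The
  latter is $x$, by (\ref{eq:ev}) applied to
  $(a \vee b)[b \mapsto a] = a$.  This is a contradiction.

  In the other two cases, the same substitution $b \mapsto a$ shows
  that $a \vee b \not\models \emptyset$ and that
  $a \vee b \models T\{a,b\}$.  For superlinear previsions, let $V$ be
  the open set of intervals included in $]1/4,3/4[$.  It contains
  $\{1/2\}$ and no $J[f]$.  By (\ref{eq:point}) and (\ref{eq:sub}),
  $a \vee b \models \emptyset$, which is impossible.  For sublinear
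  previsions, let $V$ be the open set of intervals that meet
  $[0,1] \diff \{1/2\}$.  It contains every $J[f]$, so
  $(a \vee b)[f] \models V$ by (\ref{eq:sub}).  By (\ref{eq:point}),
  $\{1/2\} \in V$, which is impossible as well.
\end{proof}

Taking $S$ to be a hyperspace monad, with the observation $\Box$ or
$\Diamond$, we obtain the following.

\begin{corollary}
  No weak distributive law of the Smyth hyperspace monad over
  normalized sublinear previsions, or of the Hoare hyperspace monad
  over normalized superlinear previsions, has the monad of all
  normalized previsions as its combined monad, with $j$ the inclusion.
\end{corollary}

Hence, although every prevision is an infimum of sublinear previsions
\citep{GL26}, that representation does not come from a weak
distributive law in the normalized case.

\end{document}
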